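\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\GG}{\mathcal G}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact kinetic corrections to the Fick-Jacobs equation\\ at arbitrary transversal Knudsen number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Self-diffusion of hard disks or spheres in a channel with elastic walls is studied by means of the Enskog-Boltzmann-Lorentz equation, without any closure at the boundaries. A transport equation for the longitudinal density is derived. Its error is proved to be of fourth order in the width and the mean free path, both measured on the scale of variation of the walls, whatever the ratio between them. For a planar channel of width $A(x)$ and midline $y_0(x)$, the diffusion coefficient is $D_0[1-y_0'^2-A'^2/12-2\lambda^2\ell^2A''/A]$, where $\ell$ is the mean free path and $\lambda^2>0$ is a number fixed by the collision operator. The sign of the last term is opposite to that found by Brey, Garc\'{\i}a de Soria, and Maynar with an approximate closure. For periodic channels, upper and lower bounds on the effective diffusion coefficient are obtained that require no small parameter. In two dimensions the next order is also computed, with its full dependence on the Knudsen number.
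\end{abstract}

\section{Introduction}
\label{s1}

Transport through pores and narrow ducts is usually described by following only the coordinate along which the particles can travel without bound. The shape of the walls must then be encoded in the coefficients of a one-dimensional equation. The subject of this paper is the determination of those coefficients for self-diffusion in a gas, when the duct need not be wide compared with the mean free path.

Take a planar channel $g(x)<y<h(x)$, of width $A=h-g$ and midline $y_0=(h+g)/2$. Let $n_{lx}(x,t)$ be the number of labeled particles per unit length. The classical description is
\begin{equation}
\label{1.1}
\frac{\partial n_{lx}}{\partial t}=\frac{\partial}{\partial x}\left[A(x)D(x)\frac{\partial}{\partial x}\frac{n_{lx}}{A(x)}\right].
\end{equation}
When $D(x)$ is the bulk coefficient $D_0$, this is the Fick-Jacobs (FJ) equation \cite{Ja67}. Zwanzig \cite{Zw92} obtained the first correction by reducing the diffusion equation in the channel, and Reguera and Rub\'{\i} \cite{RR01} proposed a resummation of it. Including a curved midline \cite{Br09,BS11}, the correction reads $D\simeq D_0(1-y_0'^2-A'^2/12)$, primes denoting derivatives with respect to $x$. Kalinay and Percus \cite{KP06} generated the higher orders, which have been confirmed for periodic channels \cite{DY14,MGD17}. All these results presuppose that the motion across the channel is diffusive.

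Brey, Garc\'{\i}a de Soria, and Maynar \cite{BGM24} dropped that assumption. They integrated the Enskog-Boltzmann-Lorentz equation for hard disks over $y$, and closed it by replacing the distribution function at the walls by its local equilibrium value. A modified Chapman-Enskog expansion, a Sonine truncation, and one step of an iteration then led them to Eq.~(\ref{1.1}) with
\begin{equation}
\label{1.2}
D(x)=D_0\left[1+\frac53\,\ell^2\frac{A''(x)}{A(x)}\right],\qquad \ell\equiv D_0\left(\frac{m}{k_BT}\right)^{1/2}.
\end{equation}
Here $m$ is the mass of a particle and $T$ the temperature, so that $\ell$ measures the mean free path. They also predicted different longitudinal and transversal temperatures for the labeled particles. The errors of the three approximations were not estimated.

Related effects are known in other settings. Inertial Brownian particles in channels have been considered in \cite{MSS12,GHMNS12}, and the simulations in \cite{GHMNS12} show that inertia hinders the passage through bottlenecks. Bounds and expansions are available for kinetic models in periodic potentials \cite{HP08,BGK26}. The closest formal analogue is the motion of cosmic rays along a magnetic flux tube, for which corrections to diffusion have been derived at constant focusing length \cite{BW86,MS15}. There the starting equation is already one-dimensional, and no walls are present.

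The purpose here is to find the transport equation that the kinetic equation in the channel actually implies, and to prove its accuracy. There are three reasons for doing so. First, Eq.~(\ref{1.2}) lacks the Zwanzig-Bradley terms, so that neither theory covers widths comparable to $\ell$. Second, the closure of \cite{BGM24} discards a contribution of the same order as those retained. It will be seen that a term $\ell^2A''/A$ does exist, but that its coefficient is negative, being $-4/3$ instead of $+5/3$ in the first Sonine approximation. Third, it was argued in \cite{BGM24} that hydrodynamics is needed only along the channel. An error bound that is uniform in the transversal Knudsen number $\ell/A$ turns this idea into a proved statement.

The plan is as follows. The kinetic problem is formulated in Sec.~\ref{s2}, for planar channels and for three-dimensional tubes. In Sec.~\ref{s3}, a normal distribution that obeys the boundary conditions exactly is constructed. The transport equation, Eqs.~(\ref{4.7}) and (\ref{4.8}), and its error bound, Eq.~(\ref{4.6}), are obtained in Sec.~\ref{s4}. Periodic channels are treated in Sec.~\ref{s5}, which contains the nonperturbative bounds (\ref{5.6}) and the fourth order term (\ref{5.10}). Section~\ref{s6} discusses the scope of the results. The longer proofs and the Sonine estimates are given in four appendices.

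\section{The kinetic equation in the channel}
\label{s2}

The gas consists of hard disks ($d=2$) or spheres ($d=3$) of diameter $\sigma$, at equilibrium with density $n$. The distribution function of the labeled particles is written as $\varphi(\bm v)\phi(\bm r,\bm v,t)$, where $\varphi$ is the normalized Maxwellian. The kinetic equation used in \cite{BGM24} is then $(\partial_t+\bm v\cdot\nabla+S)\phi=0$, with
\begin{equation}
\label{2.1}
S\psi(\bm v)=ng_e\sigma^{d-1}\int d\bm v_1\int d\widehat{\bm\sigma}\,
[(\bm v_1-\bm v)\cdot\widehat{\bm\sigma}]_+\,\varphi(\bm v_1)\,[\psi(\bm v)-\psi(\bm v^*)].
\end{equation}
Here $g_e$ is the pair correlation at contact, $[\,\cdot\,]_+$ is the positive part, and $\bm v^*=\bm v+[(\bm v_1-\bm v)\cdot\widehat{\bm\sigma}]\widehat{\bm\sigma}$. The walls are elastic: on them, $\phi$ is unchanged when the normal component of $\bm v$ is reversed.

Let $\av{\psi}=\int d\bm v\,\varphi\psi$. The following known properties of $S$ in $L^2(\varphi\,d\bm v)$ will be used \cite{Gr63,BCL15}. It is self-adjoint and commutes with rotations and reflections. It has the form $\omega(v)-\mathcal K$, where $\mathcal K$ is bounded and $\omega(v)$ lies between two positive multiples of $1+v$. It annihilates the constants and has a gap $\omega_*>0$, that is, $\av{\psi S\psi}\ge\omega_*\av{\psi^2}$ if $\av\psi=0$. Consequently, $S$ is invertible on functions of zero average, and for them
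\begin{equation}
\label{2.2}
\av{(1+v)^2\psi^2}\le C\av{(S\psi)^2}.
\end{equation}

Let $L$ be the length over which the walls vary. Positions, velocities, and time will be measured in units of $L$, $(k_BT/m)^{1/2}$, and $L^2/D_0$, and $S$ in units of $D_0/\ell^2$. The coefficient $D_0$ is the exact bulk value for the operator (\ref{2.1}), so that $\av{v_xS^{-1}v_x}=1$ in these units. The kinetic equation becomes
\begin{equation}
\label{2.3}
(\partial_t+G)\phi=0,\qquad G\equiv\delta^{-1}\T+\delta^{-2}S,\qquad \T\equiv\bm v\cdot\nabla,\qquad\delta\equiv\ell/L .
\end{equation}

The channel is the set of points $\bm r=(x,\bm y)$ with
\begin{equation}
\label{2.4}
\bm y=\epsilon\,[\bm y_0(x)+R(x)\bm\eta],\qquad\bm\eta\in\Sigma ,
\end{equation}
where $\Sigma\subset\mathbb R^{d-1}$ is a smooth, bounded, connected domain with its centroid at the origin. The functions $\bm y_0$ and $R$ are smooth and bounded, with bounded derivatives of all orders, and $\inf R>0$. The coordinate $x$ runs over the real line or over one period. The scaled cross section is $A=|\Sigma|R^{d-1}$. An overline will denote the average over $\Sigma$, and
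\begin{equation}
\label{2.5}
\kappa\equiv R'/R,\qquad \bm s\equiv\bm y_0'+R'\bm\eta,\qquad I\equiv\overline{\eta^2},\qquad\overline{s^2}=|\bm y_0'|^2+IR'^2 .
\end{equation}
A general planar channel corresponds to $\Sigma=(-1/2,1/2)$, $R=A$, and $I=1/12$. For a circular tube of radius $R$, it is $I=1/2$.

The parameters $\epsilon,\delta\in(0,1]$ are independent, and $\gamma^2\equiv\epsilon^2+\delta^2$. Unless otherwise stated, the constants $C$ and those implied by $O(\cdot)$ depend on neither of them. Functions on phase space are estimated in the norm $\|\cdot\|$ of the scalar product
\begin{equation}
\label{2.6}
(\psi,\chi)\equiv\int dx\,A\,\overline{\av{\psi\chi}} .
\end{equation}
In addition, $\|\psi\|_1^2\equiv(\psi,S\psi)$ and, when $\av\psi=0$ at every point, $\|\psi\|_{-1}^2\equiv(\psi,S^{-1}\psi)\le\|\psi\|^2/\omega_*$. The scaled longitudinal density is $n_{lx}=A\overline{\av\phi}$.

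On functions that obey the boundary condition, $\T$ is antisymmetric. The words even and odd will refer to the velocity reversal $\Pi\psi(\bm v)=\psi(-\bm v)$, unless a component is specified. Since $\Pi$ commutes with $S$ and anticommutes with $\T$, the operator $G$ is symmetric for the bilinear form
\begin{equation}
\label{2.7}
[\psi,\chi]\equiv(\Pi\psi,\chi),
\end{equation}
a property that underlies Cercignani's variational principle \cite{Ce69}. The domain $\mathcal D$ of $G$ is described in Appendix~\ref{apA}.

\section{A normal distribution adapted to the walls}
\label{s3}

The bulk Chapman-Enskog expansion to second order involves the zero-average solutions of
\begin{equation}
\label{3.1}
Sa_i=v_i,\qquad Sb_{ij}=v_ia_j-\frac{\bm v\cdot\bm a}{d}\,\delta_{ij},\qquad Sc=\frac{\bm v\cdot\bm a}{d}-1 .
\end{equation}
By isotropy, $a_i=a(v)v_i$, $b_{ij}=b(v)(v_iv_j-v^2\delta_{ij}/d)$, and $c=c(v)$. They define three numbers that depend only on $d$,
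\begin{equation}
\label{3.2}
\tau\equiv\av{a_x^2},\qquad\lambda^2\equiv\av{b_{xy}Sb_{xy}}>0,\qquad\mu^2\equiv\av{cSc}.
\end{equation}
Isotropy also gives $\av{v_ia_j}=\delta_{ij}$, $\av{cSb_{ij}}=0$, and
\begin{equation}
\label{3.3}
\av{b_{ij}Sb_{kl}}=\lambda^2\left(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\frac2d\,\delta_{ij}\delta_{kl}\right).
\end{equation}

The term $b_{ij}\partial_i\partial_j\av\phi$ of the bulk expansion does not, in general, obey the reflection law on a curved wall. This difficulty is avoided by referring the velocity to the lines of constant $\bm\eta$. Their unit tangent,
$\widehat{\bm e}=(1,\epsilon\bm s)/(1+\epsilon^2s^2)^{1/2}$,
is parallel to the wall when $\bm\eta\in\partial\Sigma$. Given two smooth fields $\nu(x,t)$ and $U(x,t)$, define
\begin{gather}
\label{3.4}
\bm u\equiv U\,(1,\epsilon\bm s),\qquad\theta\equiv\frac{(AU)'}{A},\qquad E\equiv U'-\kappa U,\qquad H\equiv E\,\widehat e_i\widehat e_jb_{ij}+\theta c,\\
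\label{3.5}
\rho\equiv\nu-\epsilon^2UR\left[\bm y_0'\cdot\bm\eta+\tfrac12R'(\eta^2-I)\right],
\end{gather}
with summation over repeated indices. The normal distribution to be used is
\begin{equation}
\label{3.6}
\Phi\equiv\rho+\delta\,\bm a\cdot\bm u-\delta^2H .
\end{equation}
It depends on the velocity only through $v$ and $\bm v\cdot\widehat{\bm e}$. Therefore, it satisfies the boundary condition exactly, for all $\epsilon$ and $\delta$. Its longitudinal density is $A\nu$, and its flux, $\delta^{-1}A\overline{\av{v_x\Phi}}$, is $AU$.

Next, the extent to which $\Phi$ fails to solve Eq.~(\ref{2.3}) is computed. From Eq.~(\ref{2.4}), $\nabla_y=(\epsilon R)^{-1}\nabla_\eta$ and $\partial_x|_y=\partial_x|_\eta-R^{-1}\bm s\cdot\nabla_\eta$. It follows that $\nabla_y\rho=-\epsilon U\bm s$. Hence $\nabla\rho+\bm u$ has only an $x$ component, which will be called $B$. Since $(1,\epsilon\bm s)\cdot\nabla=\partial_x|_\eta$ and $\overline\rho=\nu$,
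\begin{equation}
\label{3.7}
\overline B=\nu'+(1+\epsilon^2\overline{s^2})U,\qquad B-\overline B=O(\epsilon^2).
\end{equation}
With Greek indices for the transversal components, the gradient of $\bm u$ is
\begin{equation}
\label{3.8}
\partial_xu_x=U',\qquad\partial_\alpha u_x=0,\qquad\partial_\alpha u_{\alpha'}=\kappa U\delta_{\alpha\alpha'},\qquad\partial_xu_\alpha=\epsilon\,\Omega_\alpha,
\end{equation}
where
\begin{equation}
\label{3.9}
\bm\Omega\equiv\bm K+E\bm s,\qquad\bm K\equiv U(\bm y_0''+R''\bm\eta).
\end{equation}
Thus $\nabla\cdot\bm u=\theta$ and, since $b_{ij}$ is traceless, $b_{ij}\partial_iu_j=Eb_{xx}+\epsilon\Omega_\alpha b_{x\alpha}$. On the other hand, $\widehat e_i\widehat e_jb_{ij}=b_{xx}+2\epsilon s_\alpha b_{x\alpha}+O(\epsilon^2)$. Equation~(\ref{3.1}) now yields
\begin{equation}
\label{3.10}
\T(\bm a\cdot\bm u)=\theta+S(H+Z),\qquad
Z\equiv b_{ij}(\partial_iu_j-E\widehat e_i\widehat e_j)=\epsilon M_\alpha b_{x\alpha}+O(\epsilon^2),
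\end{equation}
with $\bm M\equiv\bm K-E\bm s$. Collecting terms, the residual $r\equiv(\partial_t+G)\Phi$ is exactly $r=r_0+r_1$, where
\begin{equation}
\label{3.11}
r_0=\partial_t\rho+\theta,\qquad
\delta\,r_1=v_xB+\delta SZ+\delta^2(\bm a\cdot\partial_t\bm u-\T H)-\delta^3\partial_tH .
\end{equation}
The part $r_0$ does not depend on the velocity, while $\av{r_1}=0$.

A transversal derivative carries a factor $1/\epsilon$, but $H$ depends on $\bm\eta$ only through $\epsilon\bm s$. Together with Eq.~(\ref{2.2}), this gives $\T H=O(1)$, which is the reason why the ratio $\delta/\epsilon$ never enters the estimates. In conclusion, if $\partial_t\nu+\theta=0$ and $U+\nu'=O(\gamma^2)$, then
\begin{equation}
\label{3.12}
r_0=O(\epsilon^2),\qquad\delta\,r_1=O(\gamma^2).
\end{equation}

\section{The macroscopic transport equation}
\label{s4}

The equations for $\nu$ and $U$ are chosen so that the residual is orthogonal, to high order and in the form (\ref{2.7}), to all normal distributions. Let $\widetilde\Phi$ be built from arbitrary smooth fields $\widetilde\nu$ and $\widetilde U$. By parity,
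\begin{align}
[\widetilde\Phi,r]={}&(\widetilde\rho,r_0)-\delta^2(\widetilde H,SZ-\delta^2\partial_tH)-(\bm a\cdot\widetilde{\bm u},v_xB)\nonumber\\
&-\delta^2(\bm a\cdot\widetilde{\bm u},\bm a\cdot\partial_t\bm u)+\delta^2(\bm a\cdot\widetilde{\bm u},\T H).
\label{4.1}
\end{align}
The five terms will be evaluated up to $O(\gamma^4)$. The first one is $\int dx\,A\widetilde\nu(\partial_t\nu+\theta)$, because $\rho-\nu$ is $O(\epsilon^2)$ and has zero average over $\Sigma$. The second is negligible, since $\av{b_{xx}Sb_{x\alpha}}=\av{cSb_{x\alpha}}=0$ implies $(\widetilde H,SZ)=O(\epsilon^2)$. The third and fourth add up to $-\int dx\,A\widetilde U(\overline B+\delta^2\tau\partial_tU)$. By the antisymmetry of $\T$ and Eq.~(\ref{3.10}), the fifth is $-\delta^2(\widetilde H,SH)$. Writing $\lambda_d^2\equiv2(d-1)\lambda^2/d$, Eq.~(\ref{3.3}) and an integration by parts give
\[
(\widetilde H,SH)=\int dx\,A(\lambda_d^2\widetilde EE+\mu^2\widetilde\theta\theta)
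=-\int dx\,A\widetilde U\left[\lambda_d^2(E'+d\,\kappa E)+\mu^2\theta'\right].
\]
Moreover, the definitions (\ref{3.4}) imply $E'+d\,\kappa E=\theta'-d\,UR''/R$. Therefore,
\begin{equation}
\label{4.2}
[\widetilde\Phi,r]=\int dx\,A\left\{\widetilde\nu\,(\partial_t\nu+\theta)-\widetilde U\left[\nu'+(1+W)U+\delta^2\tau\partial_tU-\delta^2(\lambda_d^2+\mu^2)\theta'\right]\right\}+O(\gamma^4),
\end{equation}
with
\begin{equation}
\label{4.3}
W\equiv\epsilon^2\overline{s^2}+2(d-1)\delta^2\lambda^2R''/R .
\end{equation}

Introduce the FJ operator $\LL\equiv A^{-1}\partial_xA\partial_x$ and the number $\beta\equiv\lambda_d^2+\mu^2-\tau$. For a given initial profile $\nu_{in}(x)$, take $\nu=\nu_0+\nu_1$, where
\begin{equation}
\label{4.4}
\begin{aligned}
\partial_t\nu_0&=\LL\nu_0, & \nu_0(0)&=\nu_{in},\\
\partial_t\nu_1&=\LL\nu_1-A^{-1}(AW\nu_0')'+\delta^2\beta\LL^2\nu_0,\qquad & \nu_1(0)&=-\delta^2\tau\LL\nu_{in},
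\end{aligned}
\end{equation}
and let $U=-\nu'+W\nu_0'-\delta^2\beta(\LL\nu_0)'$. The initial value of $\nu_1$ accounts for the time needed to build up the flux. These are uniformly parabolic equations, so $\nu_1$ and its derivatives are $O(\gamma^2)$ on bounded time intervals. By construction, $\partial_t\nu+\theta=0$. Both $\partial_tU$ and $\theta'$ are equal to $-(\LL\nu_0)'+O(\gamma^2)$, so the square bracket in Eq.~(\ref{4.2}) is $O(\gamma^4)$. Hence Eq.~(\ref{3.12}) holds and, in addition,
\begin{equation}
\label{4.5}
[\widetilde\Phi,r]=O(\gamma^4).
\end{equation}

In Appendix~\ref{apB}, Eqs.~(\ref{3.12}) and (\ref{4.5}) are shown to imply the following result.

\medskip
\noindent\emph{Let $\nu_{in}(x)$ and $w(x)$ be square integrable together with all their derivatives, and let $t_1>0$. Let $n_{lx}$ be the longitudinal density of the exact solution of Eq.~(\ref{2.3}), with elastic walls and $\phi(0)=\nu_{in}$. Then, for $0\le t\le t_1$,}
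\begin{equation}
\label{4.6}
\left|\int dx\,w(x)\left[n_{lx}(x,t)-A(x)\nu(x,t)\right]\right|\le C\left[(\epsilon^2+\delta^2)^2+\delta^2e^{-\omega_*t/\delta^2}\right],
\end{equation}
\emph{where $C$ depends on $\Sigma$, $\bm y_0$, $R$, $\nu_{in}$, $w$, and $t_1$, but not on $\epsilon$ or $\delta$.}
\medskip

The last term decays on the scale of the mean free time. In dimensional variables, Eqs.~(\ref{4.4}) are the first two orders of the perturbative solution of
\begin{equation}
\label{4.7}
\frac{\partial n_{lx}}{\partial t}=\frac{\partial}{\partial x}\left\{A\left[D(x)\frac{\partial\nu}{\partial x}+\beta\ell^2D_0\frac{\partial}{\partial x}\LL\nu\right]\right\},\qquad\nu=\frac{n_{lx}}{A},
\end{equation}
with
\begin{equation}
\label{4.8}
D(x)=D_0\left[1-|\bm y_0'|^2-IR'^2-2(d-1)\lambda^2\ell^2\frac{R''}{R}\right].
\end{equation}
Equation~(\ref{4.7}) is to be understood in this perturbative sense. No other second order correction is compatible with the kinetic equation, since Eq.~(\ref{4.6}) determines $\nu_1$ for $t>0$, and hence its source term, for every $\nu_{in}$. The term with $\beta$ is the bulk super-Burnett correction, written with the FJ operator. It does not contribute to steady states at this order.

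The first Sonine approximation (Appendix~\ref{apD}) gives $\lambda^2\approx(d+2)/[2(d+1)]$ and $\beta\approx2/(d+1)$. For a planar channel and a circular tube, respectively,
\begin{equation}
\label{4.9}
\frac{D(x)}{D_0}\approx1-y_0'^2-\frac{A'^2}{12}-\frac43\,\ell^2\frac{A''}{A},\qquad
\frac{D(x)}{D_0}\approx1-|\bm y_0'|^2-\frac{R'^2}{2}-\frac52\,\ell^2\frac{R''}{R}.
\end{equation}
Only the magnitudes $4/3$ and $5/2$ rely on that approximation, since $\lambda^2>0$ is exact. The geometric terms are those of \cite{Zw92,Br09,BS11}. They keep their form even if a particle crosses the channel many times between collisions.

The disagreement with Eq.~(\ref{1.2}) can be located. For $d=2$, integration of the kinetic equation over $y$ produces the wall terms $(v_y-h'v_x)\phi|_h-(v_y-g'v_x)\phi|_g$. The part $\bm a\cdot\bm u$ of the distribution contributes to them a quantity proportional to $UA'(v_ya_y-v_xa_x)$. It is of the same order as the streaming term $v_xa_x(AU)'$, but the local equilibrium closure sets it to zero. In \cite{BGM24}, the terms of the flux containing $\nu''$ and $\nu'''$ are also omitted, but this does not explain the difference. The same omission in Eq.~(\ref{4.7}) would leave the kinetic correction $-\frac23\ell^2(A''/A+\kappa^2)$ in the Sonine approximation.

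An independent check is provided by the cosmic ray problem. Apply Eqs.~(\ref{3.1}) and (\ref{3.2}) for $d=3$ to particles of fixed speed whose direction diffuses with persistence length $\ell_p$. This gives $\lambda^2\ell^2=\ell_p^2/15$, $\mu=0$, and $\tau\ell^2=\ell_p^2/3$. For a thin tube with $A\propto e^{x/L}$, it follows that $D=D_0[1-\ell_p^2/(15L^2)]$ and $\beta\ell^2=-11\ell_p^2/45$. Both values agree with Eq.~(27) of \cite{MS15} for isotropic scattering.

The partial temperatures of the labeled particles are defined, in scaled variables, by $n_{lx}T_{l,i}=TA\overline{\av{v_i^2\phi}}$. The estimate (\ref{B2}) allows $\phi$ to be replaced by $\Phi$ in $\av{(v_i^2-1)\phi}$, with an error $O(\delta\gamma^2)$ in $L^2(dx\,dt)$. For $d=2$,
\begin{equation}
\label{4.10}
\frac{n_{lx}}{A}\left(\frac{T_{l,i}}{T}-1\right)=\delta^2\left[\av{v_x^2c}\,(\nu''+\kappa\nu')\pm\av{v_x^2b_{xx}}\,(\nu''-\kappa\nu')\right]+O(\delta\gamma^2),
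\end{equation}
with the upper sign for $i=x$ and the lower one for $i=y$. The Sonine values are $\av{v_x^2c}\approx1$ and $\av{v_x^2b_{xx}}\approx2/3$. In a steady state, $\nu''=-\kappa\nu'$ to leading order. The mean of the two temperatures is then $T$, and in dimensional variables $T_{l,x}-T_{l,y}\approx-\frac83T\ell^2\kappa\nu'/\nu$, whereas the coefficient in \cite{BGM24} is $+4/3$. The anisotropy predicted there exists, but with the opposite sign: particles that flow into a widening section are cooled transversally.

\section{The effective diffusion coefficient of a periodic channel}
\label{s5}

Let the channel have period $1$ in the scaled variables, with all integrals taken over one period. It is shown in Appendix~\ref{apA} that $G$ is invertible on the functions orthogonal to the constants. The effective diffusion coefficient is given by the Green-Kubo expression
\begin{equation}
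\label{5.1}
\frac{D_{\rm eff}}{D_0}=\frac{(v_x,G^{-1}v_x)}{\delta^2\int dx\,A}\equiv\frac{1}{\RR\int dx\,A}.
\end{equation}
The function $\phi_*=\RR(\delta^{-1}G^{-1}v_x-x)$ is a steady solution that carries unit flux and drops by $\RR$ in each period. Thus, $\RR$ is the resistance of a period.

Bounds on $\RR$ follow from a splitting by parity, as in neutron transport \cite{Vl61} and in convection-diffusion problems \cite{FP94}. An odd periodic function $\xi\in\mathcal D$ will be called admissible if $\av{\T\xi}=0$ and $(v_x,\xi)=1$. An even function $\psi$ will be called admissible if $\psi+\Delta\,x$ is a periodic element of $\mathcal D$ for some constant $\Delta$. For such a pair, the antisymmetry of $\T$ gives $(\T\psi,\xi)+(\psi,\T\xi)=-\Delta$. Then,
\begin{align}
\GG(\psi,\xi)&\equiv\|\delta G(\psi+\delta\xi)\|_{-1}^2=\|\T\psi+S\xi\|_{-1}^2+\|\delta\T\xi+\delta^{-1}S\psi\|_{-1}^2\nonumber\\
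&=Q(\xi)-P(\psi),
\label{5.2}
\end{align}
where
\begin{equation}
\label{5.3}
Q(\xi)\equiv\|\xi\|_1^2+\delta^2\|\T\xi\|_{-1}^2,\qquad
P(\psi)\equiv2\Delta-\|\T\psi\|_{-1}^2-\delta^{-2}\|\psi\|_1^2 .
\end{equation}
The decomposition $\phi_*=\psi_*+\delta\xi_*$ provides an admissible pair with $\Delta=\RR$, $\T\psi_*=-S\xi_*$, and $S\psi_*=-\delta^2\T\xi_*$. For it, $Q(\xi_*)=P(\psi_*)=2\RR-Q(\xi_*)$, so both functionals are equal to $\RR$. Since $\GG\ge0$ for every admissible pair,
\begin{equation}
\label{5.4}
\RR=\max_\psi P(\psi)=\min_\xi Q(\xi).
\end{equation}

The admissible set does not depend on $\delta$, and $Q$ is nondecreasing in $\delta$. The same is therefore true of $\RR$. If $\psi$ is independent of the velocity, $P=2\Delta-\|\nabla\psi\|^2$. By Dirichlet's principle, the maximum of this expression is the resistance $\RR_{\rm diff}$ given by the $d$-dimensional diffusion equation with reflecting walls. Restricting further to functions of $x$ gives the FJ value $\RR_{FJ}=\int dx/A$.

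For an upper bound, take $\xi_0=\bm a\cdot\bm u$ with $U=1/A$, so that $\theta=0$ and $E=-d\,\kappa U$. This $\bm u$ is the kind of trial flow that Rayleigh used for conductors of varying section \cite{Ra96}. Equations~(\ref{3.3}) and (\ref{3.8}) give $Q(\xi_0)=\RR_+$, with
\begin{align}
\RR_+=\int\frac{dx}{A}\Big\{&1+\epsilon^2\left(|\bm y_0'|^2+IR'^2\right)+2d(d-1)\delta^2\lambda^2\kappa^2\nonumber\\
&+\epsilon^2\delta^2\lambda^2\left[|\bm y_0''-d\,\kappa\bm y_0'|^2+I(R''-d\,\kappa R')^2\right]\Big\}.
\label{5.5}
\end{align}
No smallness has been used so far, and the following has been proved.

\medskip
\noindent\emph{For all $\epsilon>0$ and $\delta>0$, the ratio $D_{\rm eff}/D_0$ is a nonincreasing function of the mean free path, and}
\begin{equation}
\label{5.6}
\RR_{FJ}\le\RR_{\rm diff}\le\RR\le\RR_+ .
\end{equation}

These inequalities exclude Eq.~(\ref{1.2}) independently of Sec.~\ref{s4}. That coefficient leads to the resistance
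\[
\int\frac{dx}{A+\frac53\delta^2A''}=\RR_{FJ}-\frac{10}{3}\,\delta^2\int dx\,\frac{A'^2}{A^3}+O(\delta^4),
\]
which is below $\RR_{FJ}$ for small $\delta$ whenever $A$ is not constant.

The upper bound is asymptotically exact. Let $\psi_0$ be the even part of the normal distribution with $U=1/A$ and $\nu'=-(1+W)U$. Then $r_0=0$ and, by Eqs.~(\ref{3.12}), (\ref{5.2}), and (\ref{5.4}),
\begin{equation}
\label{5.7}
0\le\RR_+-\RR\le\GG(\psi_0,\xi_0)=\|\delta r_1\|_{-1}^2\le C(\epsilon^2+\delta^2)^2 .
\end{equation}

For planar channels, the difference $\RR_+-\RR$ can be evaluated at any fixed Knudsen number. Set $\delta=\epsilon$, which amounts to measuring $A$, $h=y_0+A/2$, and $g=y_0-A/2$ in units of $\ell$. Define the bulk quantities
\begin{equation}
\label{5.8}
\begin{gathered}
F(k)\equiv\av{v_x(S+ikv_y)^{-1}v_x},\qquad\Gamma_1\equiv\av{p_1S^{-1}p_1},\qquad\Gamma_3\equiv\av{p_3S^{-1}p_3},\\
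p_1\equiv v_xb_{xx}+v_yb_{xy}-2\lambda^2v_x,\qquad p_3\equiv v_xb_{xx}-v_yb_{xy}.
\end{gathered}
\end{equation}
The function $F(k)$ is the time integral of the transverse self-current correlation at wave number $k$, normalized to $F(0)=1$. The next result is proved in Appendix~\ref{apC}.

\medskip
\noindent\emph{For $d=2$ and $\delta=\epsilon\to0$,}
\begin{equation}
\label{5.9}
\RR=\int\frac{dx}{A}\left[1+\epsilon^2\left(y_0'^2+\frac{A'^2}{12}+4\lambda^2\frac{A'^2}{A^2}\right)+\epsilon^4W_4\right]+o(\epsilon^4),
\end{equation}
\emph{where}
\begin{align}
W_4={}&-\frac{(Ay_0''-2A'y_0')^2}{12}-\frac{(AA''-2A'^2)^2}{720}-8\lambda^2\frac{A'}{A}\left(y_0'y_0''+\frac{A'A''}{12}\right)-\Gamma_1\frac{A''^2}{A^2}\nonumber\\
&-\Gamma_3\frac{(AA''-4A'^2)^2}{A^4}+\frac{8A^2}{\pi^4}\sum_{j=1}^\infty\frac{[g''-(-1)^jh'']^2}{j^4}\left[1-F\!\left(\frac{j\pi}{A}\right)\right].
\label{5.10}
\end{align}

The first two terms are the ones that remain when the mean free path is negligible. For $y_0=0$ they contribute $-\frac1{45}\int dx\,(h^2h''^2+4h'^4)/A$, the known fourth order result for the diffusion equation \cite{KP06,DY14,MGD17}. The other terms are kinetic. The series describes the Knudsen layers created by the curvature of the walls, including their overlap in a narrow channel. It is the first place in the expansion where a whole function of the Knudsen number appears.

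\section{Conclusions}
\label{s6}

The reduction of the Enskog-Boltzmann-Lorentz equation to one dimension does not require a closure at the walls. A normal distribution that respects the reflection law determines the complete second order correction to the FJ equation, with an error bound that is uniform in the ratio between the width and the mean free path.

Three qualitative predictions of \cite{BGM24} are confirmed: transversal hydrodynamics is unnecessary, the diffusion coefficient contains $\ell^2A''/A$, and the temperature of the labeled particles is anisotropic. The signs of the last two effects have to be reversed. For periodic channels, the direction of the effect on transport holds beyond perturbation theory, since increasing the mean free path never increases $D_{\rm eff}/D_0$. This is the trend observed for inertial Brownian particles in \cite{GHMNS12}.

The limits of these results should be kept in mind. They concern the kinetic equation used in \cite{BGM24}, which ignores the layering of a dense gas near a wall and does not apply to widths of a few diameters. The walls must be smooth and elastic and, for $d=3$, the section may change in size and position but not in shape. The bound (\ref{4.6}) refers to smooth averages of the density over bounded intervals of the diffusive time. The fourth order has been obtained only for steady planar transport. Finally, the numbers in Eq.~(\ref{4.9}) are Sonine estimates of the exact constants (\ref{3.2}), and no comparison with simulations has been made.

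\appendix

\section{The operator $G$ and its inverse}
\label{apA}

Free motion with elastic reflections in a smooth domain is defined for almost every initial condition and preserves phase space volume \cite{CFS82}. Its generator, $-\T$, is therefore skew-adjoint. A function that is smooth in $\bm r$ and obeys the reflection law is absolutely continuous along the trajectories. It belongs to the domain of $\T$ if both it and its derivative $\bm v\cdot\nabla$ have finite norm.

The motion conserves $v$, so $\T$ commutes with $\omega(v)$. Hence $\delta^{-1}\T+\delta^{-2}\omega$ is a normal operator on the intersection $\mathcal D$ of the domains of $\T$ and $S$. Since $\mathcal K$ is bounded, $-G$ generates a semigroup, and the adjoint of $G$ is $\Pi G\Pi$. On $\mathcal D$ it is $(\chi,G\chi)=\delta^{-2}\|\chi\|_1^2$. By Eq.~(\ref{2.2}), the normal distributions of Sec.~\ref{s3} belong to $\mathcal D$.

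Invertibility in a periodic channel follows from a standard argument (see, for instance, \cite{BCMT23}). In this paragraph the constants may depend on $\epsilon$ and $\delta$. Let $\chi\in\mathcal D$ with $(1,\chi)=0$, and write $\chi=\av\chi+\chi_\perp$. The gap gives $\|\chi_\perp\|^2\le C\|G\chi\|\,\|\chi\|$. Let $p$ be the periodic solution, of zero mean, of $\nabla^2p=\av\chi$ with Neumann conditions on the walls. Then $\|p\|_{H^2}\le C\|\av\chi\|$, and $\bm v\cdot\nabla p\in\mathcal D$ by approximation with smooth solutions. Moreover,
\[
(\bm v\cdot\nabla p,G\chi)=-\delta^{-1}\|\av\chi\|^2-\delta^{-1}(v_iv_j\partial_i\partial_jp,\chi_\perp)+\delta^{-2}(S\bm v\cdot\nabla p,\chi_\perp).
\]
Thus $\|\av\chi\|\le C(\|G\chi\|+\|\chi_\perp\|)$, and the two inequalities imply $\|\chi\|\le C\|G\chi\|$. The same holds for the adjoint, so $G$ is invertible on the complement of the constants.

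For $\chi=G^{-1}v_x$, it is $(v_x,\chi)=\delta^{-2}\|\chi\|_1^2$. If this vanished, $\chi$ would be independent of the velocity with $\nabla\chi=(\delta,\bm 0)$, contradicting periodicity. Hence $0<\RR<\infty$.

\section{Derivation of Eq.~(\ref{4.6})}
\label{apB}

Add to $\Phi$ the initial layer $Y\equiv-\delta\,(e^{-tS/\delta^2}\bm a)\cdot\bm u(0)$. It is odd and, by isotropy, it obeys the reflection law. Its residual, $r_Y\equiv(\partial_t+G)Y=\delta^{-1}\T Y$, is even. The gap and Eq.~(\ref{2.2}) give
\begin{equation}
\label{B1}
\|Y\|\le C\delta e^{-\omega_*t/\delta^2},\qquad\|r_Y\|\le Ce^{-\omega_*t/\delta^2}.
\end{equation}
Let $\phi^a\equiv\Phi+Y$, $r^a\equiv r+r_Y$, and $\chi\equiv\phi-\phi^a$. Then $(\partial_t+G)\chi=-r^a$. The initial error, $\chi(0)=\nu_{in}-\rho(0)+\delta^2H(0)$, is even and $O(\gamma^2)$. Since $|(r_1,\chi)|\le\|r_1\|_{-1}\|\chi\|_1$,
\[
\frac{d}{dt}\|\chi\|^2+\delta^{-2}\|\chi\|_1^2\le2\|r_0+r_Y\|\,\|\chi\|+\|\delta r_1\|_{-1}^2 .
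\]
By Eqs.~(\ref{3.12}) and (\ref{B1}), $\int_0^{t_1}dt\,\|r_0+r_Y\|=O(\gamma^2)$ and $\int_0^{t_1}dt\,\|\delta r_1\|_{-1}^2=O(\gamma^4)$. Integration in time yields
\begin{equation}
\label{B2}
\sup_{t\le t_1}\|\chi\|^2+\delta^{-2}\int_0^{t_1}dt\,\|\chi\|_1^2\le C\gamma^4 .
\end{equation}

Two further powers of $\gamma$ are gained by duality. Repeat the construction with $w$ in place of $\nu_{in}$, marking the resulting functions with a tilde. Differentiate $[\widetilde\phi^a(t-t'),\chi(t')]$ with respect to $t'$, use the symmetry of $G$, and integrate. The result is
\begin{align}
[w,\chi(t)]={}&[w-\widetilde\phi^a(0),\chi(t)]-\int_0^tdt'\,[\widetilde r^a(t-t'),\chi(t')]\nonumber\\
&+[\widetilde\phi^a(t),\chi(0)]-\int_0^tdt'\,[\widetilde\phi^a(t-t'),r^a(t')].
\label{B3}
\end{align}
The left hand side is the integral in Eq.~(\ref{4.6}). The first term on the right is a product of two factors $O(\gamma^2)$. The second is bounded by
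\[
\sup\|\chi\|\int dt'\,\|\widetilde r_0+\widetilde r_Y\|+\left(\int dt'\,\|\delta\widetilde r_1\|_{-1}^2\right)^{1/2}\left(\delta^{-2}\int dt'\,\|\chi\|_1^2\right)^{1/2}=O(\gamma^4).
\]
The even part of $\widetilde\phi^a$ is $\widetilde\nu+O(\gamma^2)$, and $\overline{\av{\chi(0)}}=-\nu_1(0)$. Therefore, the third term is
\begin{equation}
\label{B4}
[\widetilde\phi^a(t),\chi(0)]=\delta^2\tau\int dx\,A\,\widetilde\nu(t)\,\LL\nu_{in}+O(\gamma^4).
\end{equation}

The last integrand in Eq.~(\ref{B3}) has four parts. The part $[\widetilde\Phi,r]$ is $O(\gamma^4)$ by Eq.~(\ref{4.5}), and $[\widetilde Y,r_Y]$ vanishes by parity. Since $r=O(\gamma^2/\delta)$, Eq.~(\ref{B1}) shows that the time integral of $[\widetilde Y,r]$ is $O(\delta^2\gamma^2)$. In the remaining part, $[\widetilde\Phi,r_Y]$, only the even part of $\widetilde\Phi(t-t')$ contributes, and it is $\widetilde\nu(t)+O(\gamma^2+t')$. By Eq.~(\ref{B1}), replacing it by $\widetilde\nu(t)$ changes the integral by $O(\delta^2\gamma^2)$. Finally, $\av{r_Y(t')}=-\theta(0)\av{v_xe^{-t'S/\delta^2}a_x}$, so that
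\[
\int_0^tdt'\,\av{r_Y(t')}=-\delta^2\theta(0)\left[\tau-\av{a_xe^{-tS/\delta^2}a_x}\right],
\]
with $\theta(0)=-\LL\nu_{in}+O(\gamma^2)$. In Eq.~(\ref{B3}), the term containing $\tau$ cancels the contribution (\ref{B4}) up to $O(\gamma^4)$. The other term is $O(\delta^2e^{-\omega_*t/\delta^2})$. This proves Eq.~(\ref{4.6}).

\section{Derivation of Eqs.~(\ref{5.9}) and (\ref{5.10})}
\label{apC}

Here $d=2$, $\delta=\epsilon$, $U=1/A$, $\nu'=-(1+W)U$, and $z\equiv\eta+1/2\in(0,1)$. The leading part of the residual will be removed by solving a kinetic problem between parallel walls. Equation~(\ref{5.2}) will then control the remainder.

\paragraph{The residual.}
It is $\partial_yB=\partial_x\partial_y\rho=-\epsilon\Omega$. Together with Eq.~(\ref{3.7}), this gives $B=\epsilon^2(q-2\lambda^2UA''/A)$, where $\partial_zq=-A\Omega$ and $\overline q=0$. Moreover,
\[
\T H=E'v_xb_{xx}+2\kappa Ev_yb_{xy}+O(\epsilon),
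\]
and $E=-2\kappa U$ implies $E'+2\kappa E=-2UA''/A$ and $E'-2\kappa E=-2U(A''/A-4\kappa^2)$. Since $Sb_{xy}=v_ya_x$, Eq.~(\ref{3.11}) becomes $\delta r=\epsilon^2r_2+O(\epsilon^3)$, with
\begin{equation}
\label{C1}
r_2=q\,v_x+Mv_ya_x+\overline{r_2},\qquad
\overline{r_2}=U\left[\frac{A''}{A}\,p_1+\left(\frac{A''}{A}-4\kappa^2\right)p_3\right].
\end{equation}
Here the symbol $\overline{r_2}$ stands for the average over $z$ of the odd part of $r_2$. Equations~(\ref{3.1}) and (\ref{3.3}) give $\av{a_xp_1}=\av{a_xp_3}=0$. Also, $\av{p_1S^{-1}p_3}=0$, because $p_1$ and $p_3$ are angular harmonics of orders one and three.

\paragraph{The problem between parallel walls.}
Let $G_\perp\equiv S+A^{-1}v_y\partial_z$ and $k_j\equiv j\pi/A$. Denote by $\Omega_j$, $M_j$, and $K_j$ the coefficients of $\Omega$, $M$, and $K$ in the basis $\sin j\pi z$. Then
\begin{equation}
\label{C2}
\Omega_j+M_j=2K_j,\qquad K_j=\frac{2U}{j\pi}\left[g''-(-1)^jh''\right],\qquad q=\sum_{j\ge1}\frac{\Omega_j}{k_j}\cos j\pi z .
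\end{equation}
On functions that are odd in $v_x$, the operator $S+ikv_y$ and its adjoint have the domain of $S$, and their real part is at least $\omega_*$. Hence $X_1+iX_2\equiv(S+ikv_y)^{-1}v_x$ exists and is continuous in $k$ in the graph norm of $S$. By uniqueness, the real part $X_1$ is even in $v_y$ and the imaginary part $X_2$ is odd in $v_y$. They satisfy
\begin{equation}
\label{C3}
SX_1-kv_yX_2=v_x,\qquad SX_2+kv_yX_1=0 .
\end{equation}
Direct substitution shows that $G_\perp\zeta=-r_2$ is solved, mode by mode, by $\zeta=\zeta_o+\zeta_e$, with
\begin{equation}
\label{C4}
\zeta_o=-S^{-1}\overline{r_2}+\sum_{j\ge1}\frac{M_ja_x-2K_jX_1(k_j)}{k_j}\cos j\pi z,\qquad
\zeta_e=\sum_{j\ge1}\frac{2K_jX_2(k_j)}{k_j}\sin j\pi z .
\end{equation}
Note that $\overline{\av{v_x\zeta_o}}=0$.

Consider the form $\mathcal Q_k(f_1,f_2)\equiv\av{f_1Sf_2}+k^2\av{(v_yf_1)S^{-1}(v_yf_2)}$, for functions odd in $v_x$. Equation~(\ref{C3}) implies $\mathcal Q_k(X_1,f)=\av{v_xf}$, so that
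\[
\mathcal Q_k(X_1,X_1)=F(k),\qquad\mathcal Q_k(X_1,a_x)=1,\qquad\mathcal Q_k(a_x,a_x)=1+k^2\lambda^2 .
\]
In particular, $0\le F=\av{a_xSX_1}\le F^{1/2}$, and so $F\le1$. For the $j$th cosine coefficient of $\zeta_o$, the quadratic form $\mathcal Q_{k_j}$ takes the value $\lambda^2M_j^2+\{\Omega_j^2-4K_j^2[1-F(k_j)]\}/k_j^2$. By Parseval's identity, $\mathcal E\equiv\|G_\perp\zeta_o\|_{-1}^2$ is finite and given by
\begin{equation}
\label{C5}
\mathcal E=\int dx\,A\Big\{\av{\overline{r_2}\,S^{-1}\overline{r_2}}+\overline{q^2}+\lambda^2\overline{M^2}-2\sum_{j\ge1}\frac{K_j^2}{k_j^2}[1-F(k_j)]\Big\}.
\end{equation}

\paragraph{Control of the remainder.}
Fix $\varrho>0$. Truncate the sums (\ref{C4}), and approximate their coefficients, in the norm $\|(1+v)\,\cdot\,\|$, by smooth functions of $(x,\bm v)$ that are periodic in $x$ and have compact support in $\bm v$. The parities in $v_x$ and $v_y$ are preserved by symmetrization. The condition $\overline{\av{v_x\zeta_o}}=0$ is preserved by subtracting a small, $x$-dependent multiple of a fixed function. Keeping the same names for the approximations, it can be arranged that
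\begin{equation}
\label{C6}
\|G_\perp\zeta+r_2\|_{-1}\le\varrho,\qquad\left|\,\|G_\perp\zeta_o\|_{-1}-\mathcal E^{1/2}\right|\le\varrho .
\end{equation}

Let $\zeta^\epsilon$ be obtained from $\zeta$ by replacing $v_x$ and $v_y$ by the components of $\bm v$ along $\widehat{\bm e}$ and $(-\widehat e_y,\widehat e_x)$. It obeys the reflection law exactly, since $\zeta_o$ is even in $v_y$ and $\zeta_e$ vanishes at $z=0,1$. Its flux is $\av{\bm v\zeta_o^\epsilon}=V\widehat{\bm e}$, where $V\equiv\av{v_x\zeta_o}$. The stream function $\Psi\equiv\epsilon A\int_0^zdz'\,V$ vanishes on both walls. Thus $\bm u_1\equiv(\partial_y\Psi,-\partial_x\Psi)$ is divergence free, tangent to the walls, and of zero total flux. Moreover, $\bm u_1-V\widehat{\bm e}$ is $O(\epsilon)$, together with its derivatives in $x$ and $z$. It follows that
\[
\psi=\psi_0+\epsilon^3\zeta_e^\epsilon,\qquad\xi=\xi_0+\epsilon^2\left[\zeta_o^\epsilon+\bm a\cdot(\bm u_1-V\widehat{\bm e})\right]
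\]
are admissible. At fixed $\varrho$, smoothness gives $(S+\epsilon\T)\zeta_{o,e}^\epsilon=G_\perp\zeta_{o,e}+O(\epsilon)$. Hence, as $\epsilon\to0$,
\[
\epsilon^{-4}\GG(\psi,\xi)\to\|r_2+G_\perp\zeta\|_{-1}^2,\qquad
\epsilon^{-4}\GG(\psi,\xi_0)\to\|r_2+G_\perp\zeta-G_\perp\zeta_o\|_{-1}^2 .
\]
On the other hand, $P(\psi)\le\RR\le Q(\xi)$ is equivalent to
\[
\GG(\psi,\xi_0)-\GG(\psi,\xi)\le\RR_+-\RR\le\GG(\psi,\xi_0).
\]
Taking first $\epsilon\to0$ and then $\varrho\to0$, Eq.~(\ref{C6}) gives $\RR=\RR_+-\epsilon^4\mathcal E+o(\epsilon^4)$.

The fourth order term of $\RR_+$ is $\epsilon^4\lambda^2\int dx\,A\overline{\Omega^2}$. The remaining averages are elementary,
\begin{gather*}
\overline{\Omega^2}-\overline{M^2}=4E\,\overline{Ks}=-8\kappa U^2\left(y_0'y_0''+\frac{A'A''}{12}\right),\\
\overline{q^2}=U^2\left[\frac{(Ay_0''-2A'y_0')^2}{12}+\frac{(AA''-2A'^2)^2}{720}\right].
\end{gather*}
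Combining them with Eqs.~(\ref{C1}), (\ref{C2}), and (\ref{C5}) leads to Eq.~(\ref{5.10}).

\section{First Sonine approximation for the transport coefficients}
\label{apD}

This appendix serves only to estimate the constants, and no proof depends on it. The functions $\bm a$, $b_{ij}$, and $c$ are approximated by multiples of $\bm v$, $v_iv_j-v^2\delta_{ij}/d$, and $v^2-d$. Let $\omega_1$, $\omega_2$, and $\omega_0$ be the respective Rayleigh quotients $\av{\psi S\psi}/\av{\psi^2}$.

From Eq.~(\ref{2.1}), $\av{\psi S\psi}$ is $\av\omega/2$ times the mean square change of $\psi$ in a collision. Let $\Delta_\sigma>0$ be the change of $\bm v\cdot\widehat{\bm\sigma}$, let $V_\sigma$ be the mean of its initial and final values, and let $\bm v_\perp$ be the part of $\bm v$ normal to $\widehat{\bm\sigma}$. For given $\widehat{\bm\sigma}$ these variables are independent, and their mean squares over collisions are $4$, $1/2$, and $d-1$. The changes of $\bm v$ and of the tensor $\bm v\bm v$ are
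\[
\Delta_\sigma\widehat{\bm\sigma},\qquad2V_\sigma\Delta_\sigma\widehat{\bm\sigma}\widehat{\bm\sigma}+\Delta_\sigma(\widehat{\bm\sigma}\bm v_\perp+\bm v_\perp\widehat{\bm\sigma}).
\]
Summed over components, the mean square changes of the three trial functions are then $4$, $8(d^2-1)/d$, and $8$. Their squared norms are $d$, $(d-1)(d+2)$, and $2d$. Therefore,
\begin{equation}
\omega_0=\omega_1=\frac{2\av\omega}{d},\qquad\frac{\omega_2}{\omega_1}=\frac{2(d+1)}{d+2}.
\end{equation}
In this approximation, $\omega_1=1$ in scaled units. For $d=2$ this corresponds to $\ell=(2\sqrt\pi\,n\sigma g_e)^{-1}$, the length used in \cite{BGM24}. Projection of Eqs.~(\ref{3.1}) gives $\bm a\approx\bm v$, $b_{ij}\approx(v_iv_j-v^2\delta_{ij}/d)/\omega_2$, and $c\approx v^2/d-1$. Consequently,
\begin{equation}
\tau\approx1,\qquad\lambda^2\approx\frac{d+2}{2(d+1)},\qquad\mu^2\approx\frac2d,\qquad\beta\approx\frac{2}{d+1},
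\end{equation}
and, for $d=2$, $\av{v_x^2b_{xx}}\approx2/3$ and $\av{v_x^2c}\approx1$.

\begin{thebibliography}{99}
\bibitem{Ja67} M.H. Jacobs, \emph{Diffusion Processes} (Springer, New York, 1967).
\bibitem{Zw92} R. Zwanzig, J. Phys. Chem. \textbf{96}, 3926 (1992).
\bibitem{RR01} D. Reguera and J.M. Rub\'{\i}, Phys. Rev. E \textbf{64}, 061106 (2001).
\bibitem{Br09} R.M. Bradley, Phys. Rev. E \textbf{80}, 061142 (2009).
\bibitem{BS11} A.M. Berezhkovskii and A. Szabo, J. Chem. Phys. \textbf{135}, 074108 (2011).
\bibitem{KP06} P. Kalinay and J.K. Percus, Phys. Rev. E \textbf{74}, 041203 (2006).
\bibitem{DY14} K.D. Dorfman and E. Yariv, J. Chem. Phys. \textbf{141}, 044118 (2014).
\bibitem{MGD17} M. Mangeat, T. Gu\'erin, and D.S. Dean, J. Stat. Mech. (2017) 123205; arXiv:1710.02699.
\bibitem{BGM24} J.J. Brey, M.I. Garc\'{\i}a de Soria, and P. Maynar, \emph{Kinetic theory of diffusion in a channel of varying cross section}, arXiv:2407.04300 (2024).
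\bibitem{MSS12} S. Martens, I.M. Sokolov, and L. Schimansky-Geier, J. Chem. Phys. \textbf{136}, 111102 (2012).
\bibitem{GHMNS12} P.K. Ghosh, P. H\"anggi, F. Marchesoni, F. Nori, and G. Schmid, Phys. Rev. E \textbf{86}, 021112 (2012); arXiv:1208.4401.
\bibitem{HP08} M. Hairer and G.A. Pavliotis, J. Stat. Phys. \textbf{131}, 175 (2008); arXiv:0707.2352.
\bibitem{BGK26} \emph{Diffusion via the Boltzmann-BGK moment hierarchy}, arXiv:2612.32864 (2026).
\bibitem{BW86} J. Beeck and G. Wibberenz, Astrophys. J. \textbf{311}, 437 (1986).
\bibitem{MS15} M.A. Malkov and R.Z. Sagdeev, Astrophys. J. \textbf{808}, 157 (2015); arXiv:1502.01799.
\bibitem{Gr63} H. Grad, in \emph{Rarefied Gas Dynamics}, Vol.~1, edited by J.A. Laurmann (Academic Press, New York, 1963), p.~26.
\bibitem{BCL15} M. Bisi, J.A. Ca\~nizo, and B. Lods, J. Funct. Anal. \textbf{269}, 1028 (2015).
\bibitem{Ce69} C. Cercignani, J. Stat. Phys. \textbf{1}, 297 (1969).
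\bibitem{Vl61} V.S. Vladimirov, Trudy Mat. Inst. Steklov \textbf{61}, 3 (1961).
\bibitem{FP94} A. Fannjiang and G. Papanicolaou, SIAM J. Appl. Math. \textbf{54}, 333 (1994).
\bibitem{Ra96} Lord Rayleigh, \emph{The Theory of Sound}, Vol.~2, 2nd ed. (Macmillan, London, 1896).
\bibitem{CFS82} I.P. Cornfeld, S.V. Fomin, and Ya.G. Sinai, \emph{Ergodic Theory} (Springer, New York, 1982), Ch.~6.
\bibitem{BCMT23} A. Bernou, K. Carrapatoso, S. Mischler, and I. Tristani, Ann. Inst. H. Poincar\'e C \textbf{40}, 287 (2023).
\end{thebibliography}

\end{document}
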